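\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\tto}{\rightrightarrows}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Haef}{\mathrm{Haef}}

\begin{document}

\title{A short proof of the van Est theorem for Haefliger cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Accornero and Crainic that identifies the Haefliger cohomology of a transitive flat Cartan groupoid, finite dimensional or pro-finite, with a relative Lie algebra cohomology. We show that the Haefliger complex is itself a relative Chevalley--Eilenberg complex. The theorem then says that two inclusions are quasi-isomorphisms, and each of them is handled by one explicit homotopy. As a complement, we give direct proofs of the van Est theorems for non-transitive groupoids.
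\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The secondary invariants of a flat bundle or of a foliation can be produced from cocycles on a group(oid) of symmetries, or from cocycles on a Lie algebra. Theorems of van Est type say that the two sources agree. The basic instances are:
\begin{itemize}
\item van Est's isomorphism $H^*_{\rm diff}(G)\cong H^*(\mathfrak g,K)$, for a connected Lie group $G$ with maximal compact subgroup $K$ \cite{vE};
\item Haefliger's isomorphism $H^*_{\rm diff}(\Gamma^q)\cong H^*(\fa_q,O_q)$, for the local diffeomorphisms of $\R^q$ and the Lie algebra of formal vector fields \cite{Ha}.
\end{itemize}
Accornero and Crainic found a framework that contains both. They attach a cohomology to any Lie groupoid $\Sigma\tto X$, possibly pro-finite, with a flat Cartan connection $\CC$. Their main theorem \cite[Theorem 6.7]{AC} is the isomorphism
\begin{equation}\label{eq:main}
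H^*_{\Haef}(\Sigma,\CC)\cong H^*(\fa_x(A),K).
\end{equation}
Here $\Sigma$ is transitive, $\fa_x(A)$ is its extended isotropy Lie algebra at $x$, and $K$ is a compact subgroup of the isotropy group $G=\Sigma_x$ such that $G/K$ is contractible.

The proof in \cite{AC} is the only one we know in this generality. It rests on three inputs:
\begin{itemize}
\item the vanishing theorem for the cohomology of proper groupoids \cite{Cr};
\item the invariance of algebroid cohomology under submersions with highly connected fibers, proved in \cite{Cr} by a spectral sequence;
\item a computation of the invariant forms on a source fiber, which uses the infinitesimal theory of multiplicative actions \cite{CaT} and the resulting Maurer--Cartan equation.
\end{itemize}
The first two also have to be extended to towers of manifolds, by correcting primitives level after level.

Our aim is to prove \eqref{eq:main} without any of these inputs. The Lie algebra $\fa\cong\fa_x(A)$ and the group $G$ act on the source fiber $S=s^{-1}(x)$, hence diagonally on $W^p=C^\infty(S^{p+1})$. We show that the Haefliger complex is the left hand term of
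\begin{equation}\label{eq:two}
C^*(\fa,G;W^\bullet)\ \overset{i}{\hookrightarrow}\ C^*(\fa,K;W^\bullet)\ \overset{j}{\hookleftarrow}\ C^*(\fa,K;\R).
\end{equation}
The inclusion $j$ is a quasi-isomorphism because one can integrate over $K$. The inclusion $i$ is a quasi-isomorphism by the homotopy formula for differential forms, because $G/K$ can be contracted. The bracket of $\fa$ is identified by noting that two vector fields which vanish at a point have zero bracket there. All these steps are formulas, so they apply equally to pro-finite groupoids.

Several ingredients have a history. Comparing two complexes through a double complex is van Est's method (see \cite{MS} for a modern account), and the middle term of \eqref{eq:two} is isomorphic to the double complex used in \cite{AC}. For the full pseudogroup of diffeomorphisms, homogeneous cochains, contractible fibers and averaging over $O_q$ appear in the proof of Moscovici \cite[\S1.2]{Mo}, which builds on \cite[\S IV.4]{Ha}. That is the closest precedent for our two homotopies. The fact that source fibers of transitive Cartan groupoids are Cartan geometries was worked out by Cattafi \cite{Ca}. Our contribution is the description \eqref{eq:two} for an arbitrary transitive flat Cartan groupoid, and the elementary proof that comes with it.

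The paper is organized as follows. Section \ref{sec:cartan} recalls the definitions and proves two lemmas on left translations. Section \ref{sec:transitive} proves \eqref{eq:main}. Section \ref{sec:general}, on which that proof does not depend, treats the other van Est theorems of \cite{AC}, for proper actions and for infinitesimal Haefliger cohomology. The appendix fixes the pro-finite conventions and checks the few points where they matter. Numbered references to \cite{AC} follow its arXiv version.

\section{Flat Cartan groupoids}\label{sec:cartan}

Finite dimensional manifolds are Hausdorff and second countable. Throughout, $\Sigma\tto X$ is a finite dimensional or pro-finite Lie groupoid over a finite dimensional base. We view $X$ inside $\Sigma$ as the units, and write $\circ$ for the product in the tangent groupoid $T\Sigma\tto TX$.

\subsection{The Haefliger complex}

For an involutive distribution $\F$ on a manifold $N$, let $\Omega^*(\F)$ be the quotient of $\Omega^*(N)$ by the differential ideal of forms that vanish on $\F$.

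\begin{defn}
A {\bf flat Cartan connection} on $\Sigma$ is an involutive distribution $\CC\subset T\Sigma$ that is complementary to $\ker ds$ and is a subgroupoid of $T\Sigma$ containing the units $TX$.

On the space $\Sigma^{(p)}$ of composable strings, put $\CC^{(p)}=T\Sigma^{(p)}\cap\CC^p$, with $\CC^{(0)}=TX$. The {\bf Haefliger complex} is the double complex
\[ C^{p,q}_{\Haef}(\Sigma,\CC)=\Omega^q(\CC^{(p)}), \]
with the de Rham differential $d$ and the alternating sum $\delta$ of the pull-backs along the face maps. Its total cohomology is $H^*_{\Haef}(\Sigma,\CC)$.
\end{defn}

The target of the first arrow identifies $\CC^{(p)}$ with $t^*TX$. So $C^{p,q}_{\Haef}$ is also the space of sections of $t^*\Lambda^qT^*X$ over $\Sigma^{(p)}$, which is how it is presented in \cite{AC}.

Let $\hor_g:T_{s(g)}X\to\CC_g$ be the inverse of $ds$. Let $A=\ker ds|_X$ be the Lie algebroid, with anchor $\rho=dt$. A section $\alpha$ of $A$ gives two vector fields on $\Sigma$,
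\[ \alpha^R_g=dR_g(\alpha_{t(g)}),\qquad \alpha^L_g=dL_g\big((\alpha-\rho\alpha)_{s(g)}\big). \]
By definition $[\alpha,\beta]^R=[\alpha^R,\beta^R]$. Since left and right multiplications commute, $[\alpha^L,\beta^R]=0$. Following \cite{AC}, put
\[ \nabla_Y\alpha=[\hor Y,\alpha^R]\big|_X,\qquad \{\alpha,\beta\}=[\alpha,\beta]-\nabla_{\rho\alpha}\beta+\nabla_{\rho\beta}\alpha . \]
The second operation is pointwise, and $\fa_x(A)=(A_x,\{\,,\})$ is the {\bf extended isotropy Lie algebra} at $x$.

\subsection{Left translations}

The connection allows one to translate arbitrary tangent vectors. For composable $g,h$ and $v\in T_h\Sigma$, put
\[ g\cdot v=\hor_g(dt\,v)\circ v\ \in T_{gh}\Sigma . \]
This is linear in $v$, and it is an action because $\CC$ is a subgroupoid. It satisfies $ds(g\cdot v)=ds\,v$, and it equals $dL_g(v)$ when $dt\,v=0$. By associativity it commutes with right translations of $s$-vertical vectors. The connection is recovered from it as follows.

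\begin{lem}\label{lem:division}
Let $\phi(a,b)=ab^{-1}$, defined for $s(a)=s(b)$. For a tangent vector $(u,v)$ at $(a,b)$,
\[ d\phi(u,v)\in\CC\iff a^{-1}\cdot u=b^{-1}\cdot v . \]
\end{lem}

\begin{proof}
The vector $w=d\phi(u,v)$ is the unique solution of $w\circ v=u$. It lies in $\CC$ if and only if $w=\hor_{ab^{-1}}(dt\,v)$, that is, if and only if $u=(ab^{-1})\cdot v$.
\end{proof}

Call a vector field $V$ on $\Sigma$ {\bf invariant} if $V_{gh}=g\cdot V_h$. Such a field is $s$-projectable and is determined by its values along $X$. A section $\alpha$ of $A$ extends to the invariant, $s$-vertical field $\hat\alpha_g=g\cdot\alpha_{s(g)}$. Splitting $\alpha=\rho\alpha+(\alpha-\rho\alpha)$ gives
\begin{equation}\label{eq:hat}
\hat\alpha=\hor(\rho\alpha)+\alpha^L .
\end{equation}

\begin{lem}\label{lem:bracket}
Invariant vector fields are closed under the Lie bracket, and
\[ [\hat\alpha,\hat\beta]=-\widehat{\{\alpha,\beta\}} . \]
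\end{lem}

\begin{proof}
By Lemma \ref{lem:division}, an $s$-projectable field $V$ is invariant if and only if $(V,V)$ is tangent to $(d\phi)^{-1}\CC$. This distribution is involutive because $\CC$ is, which proves the first claim.

It remains to check the formula along $X$. There, \eqref{eq:hat} and $[\alpha^L,\beta^R]=0$ give $[\hat\alpha,\beta^R]=\nabla_{\rho\alpha}\beta$. The fields $\alpha^R-\hat\alpha$ and $\beta^R-\hat\beta$ both vanish along $X$, hence so does their bracket:
\[ 0=[\alpha,\beta]-\nabla_{\rho\alpha}\beta+\nabla_{\rho\beta}\alpha+[\hat\alpha,\hat\beta]\big|_X .\qedhere \]
\end{proof}

\subsection{The van Est map}\label{ssec:VE}

We recall the map defined in \cite[\S6.1]{AC}. Let $\Sigma$ act on $P$ along $\mu:P\to X$. The nerve of the action groupoid $\Sigma\ltimes P$ consists of the spaces
\[ N^p=\{(g_1,\dots,g_p;y):t(g_1)=\mu(y)\},\qquad \pi:N^p\to\Sigma^{(p)}. \]
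Its Haefliger complex is $B^{p,q}(P)=\Omega^q\big((d\pi)^{-1}\CC^{(p)}\big)$. The kernel of $\delta$ on $B^{0,*}(P)=\Omega^*(P)$ is the complex $\Omega^*(P)^\Sigma$ of invariant forms. Thus we have
\begin{equation}\label{eq:VE}
C^{*,*}_{\Haef}(\Sigma,\CC)\xrightarrow{\ \pi^*\ }B^{*,*}(P)\xleftarrow{\ j\ }\Omega^*(P)^\Sigma .
\end{equation}
When $j$ is a quasi-isomorphism, the {\bf van Est map} is $VE_P=j^{-1}\pi^*$ in cohomology.

\section{The transitive case}\label{sec:transitive}

Let $\Sigma$ be transitive and fix $x\in X$. Put $S=s^{-1}(x)$ and $G=\Sigma_x$, so that $t:S\to X$ is a principal $G$-bundle.

\subsection{The Haefliger complex in homogeneous coordinates}

Let $\fa=T_{1_x}S=A_x$. Each $\xi\in\fa$ defines a vector field $\hat\xi_a=a\cdot\xi$ on $S$. These fields trivialize $TS$, with dual form
\[ \theta\in\Omega^1(S,\fa),\qquad \theta(v)=a^{-1}\cdot v\quad(v\in T_aS). \]
By Lemma \ref{lem:bracket}, they make $\fa$ a Lie algebra, and $\xi\mapsto-\xi$ is an isomorphism $\fa\cong\fa_x(A)$. The group $G$ acts on both by $\Ad_g\xi=dR_{g^{-1}}(g\cdot\xi)$. The properties of left translations give
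\begin{equation}\label{eq:theta}
R_g^*\theta=\Ad_{g}^{-1}\theta\quad(g\in G),\qquad \theta(dL_a\zeta)=\zeta\quad(\zeta\in T_{1_x}G).
\end{equation}

Let $\fa$ and $G$ act diagonally on $W^p=C^\infty(S^{p+1})$, through the fields $\hat\xi$ and through right translations. They commute with the differential
\[ \delta:W^{p}\to W^{p+1},\qquad \delta f(a_0,\dots,a_{p+1})=\sum_k(-1)^kf(a_0,\dots,a_{k-1},a_{k+1},\dots,a_{p+1}). \]
Let $H$ be either $G$ or a compact subgroup of $G$. The relative Chevalley--Eilenberg complex $C^*(\fa,H;W)$ consists of the continuous alternating forms on $\fa$, with values in $W$, that are $H$-equivariant and vanish when one argument is tangent to $H$.

The map
\[ \phi:S^{p+1}\to\Sigma^{(p)},\qquad \phi(a_0,\dots,a_p)=(a_0a_1^{-1},\dots,a_{p-1}a_p^{-1}), \]
with $\phi=t$ for $p=0$, induces a diffeomorphism $S^{p+1}/G\cong\Sigma^{(p)}$. Under it, omitting $a_k$ is the $k$-th face map. More generally, $a\mapsto(\phi(a);a_0H)$ identifies $S^{p+1}/H$ with the space $N^p$ of the $\Sigma$-space $P=S/H$.

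\begin{prp}\label{prp:model}
There are isomorphisms of double complexes
\[ B^{p,q}(S/H)\cong C^q(\fa,H;W^p), \]
compatible with inclusions of subgroups. In particular, $C^{p,q}_{\Haef}(\Sigma,\CC)\cong C^q(\fa,G;W^p)$. For $P=S/K$ with $K$ compact, the diagram \eqref{eq:VE} becomes \eqref{eq:two}.
\end{prp}

\begin{proof}
By Lemma \ref{lem:division}, the distribution $(d\phi)^{-1}\CC^{(p)}$ on $S^{p+1}$ consists of the vectors $(v_0,\dots,v_p)$ with $\theta(v_0)=\dots=\theta(v_p)$. These are exactly the values of the diagonal fields $\hat\xi$.

Given a form on $S^{p+1}/H$, pull it back to $S^{p+1}$ and evaluate it on the diagonal fields. The result is a cochain on $\fa$ with values in $W^p$, and it is relative to $H$ by \eqref{eq:theta}. It vanishes if and only if the form vanishes on $(d\pi)^{-1}\CC^{(p)}$.

Conversely, let $c$ be a relative cochain, and pull $\theta$ back from the first factor of $S^{p+1}$. By \eqref{eq:theta}, the form $c(\theta,\dots,\theta)$ is $H$-invariant and is killed by the vectors tangent to the $H$-orbits. So it descends to $S^{p+1}/H$, and it gives back $c$.

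The Koszul formula for $d$ on the fields $\hat\xi$ is the Chevalley--Eilenberg formula, and the two operators $\delta$ correspond. Finally, $S/G=X$, and the kernel of $\delta$ on $W^0$ is $\R$.
\end{proof}

\subsection{The two homotopies}

A map of first quadrant double complexes is a quasi-isomorphism of total complexes as soon as it is one for each fixed $q$, or for each fixed $p$. We fix $q$ to treat $j$, and $p$ to treat $i$.

\begin{lem}\label{lem:rows}
For any compact subgroup $K\subset G$, the inclusion $j$ in \eqref{eq:two} is a quasi-isomorphism.
\end{lem}

\begin{proof}
Put $W^{-1}=\R$ and use the normalized Haar measure of $K\subset S$ to define
\[ h:W^p\to W^{p-1},\qquad hf(a_0,\dots,a_{p-1})=\int_Kf(\kappa,a_0,\dots,a_{p-1})\,d\kappa . \]
Then $\delta h+h\delta=\id$, and $h$ is $K$-equivariant. For fixed $q$, the space $C^q(\fa,K;W)$ depends only on the $K$-module $W$. So $h$ contracts the complex
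\[ 0\to C^q(\fa,K;\R)\to C^q(\fa,K;W^0)\to C^q(\fa,K;W^1)\to\cdots.\qedhere \]
\end{proof}

For the second homotopy we contract all the fibers of $\mu:S/K\to X$ at once. This is a smooth version of the patching of local contractions in \cite{Do}.

\begin{lem}\label{lem:contraction}
If $G/K$ is contractible, there are a section $\sigma$ of $\mu$ and a smooth homotopy $r_\tau:S/K\to S/K$ with $\mu r_\tau=\mu$, $r_0=\id$ and $r_1=\sigma\mu$.
\end{lem}

\begin{proof}
Let $c_\tau$ be a smooth homotopy from $c_0=\id_{G/K}$ to a constant map $c_1$. Cover $X$ by finitely many open sets $U_0,\dots,U_n$ with contractible components. For instance, triangulate $X$ and let $U_k$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $k$-simplices. Choose smooth functions $\chi_k:X\to[0,1]$, supported in $U_k$, such that at each point one of them equals $1$.

The bundle $S$ has a section over $U_k$, so $\mu^{-1}(U_k)\cong U_k\times G/K$. Define $r^k_\tau(u,z)=(u,c_{\tau\chi_k(u)}(z))$ there, extend it by the identity, and put
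\[ r_\tau=r_\tau^0\circ r^1_\tau\circ\dots\circ r_\tau^n . \]
On each fiber, one of the factors of $r_1$ is constant. Hence $r_1=\sigma\mu$ for a section $\sigma$, which is smooth because $\mu$ has local sections.
\end{proof}

\begin{lem}\label{lem:columns}
If $G/K$ is contractible, the inclusion $i$ in \eqref{eq:two} is a quasi-isomorphism.
\end{lem}

\begin{proof}
Fix $p$. By Proposition \ref{prp:model}, $i$ is the map $\pi^*:\Omega^*(\CC^{(p)})\to\Omega^*(\F)$, where $\F=(d\pi)^{-1}\CC^{(p)}$ and $\pi:N^p\to\Sigma^{(p)}$ is the pull-back of $\mu:S/K\to X$. Lemma \ref{lem:contraction} gives a section $\tilde\sigma(g)=(g;\sigma(t(g)))$ of $\pi$, and a homotopy $\tilde r_\tau(g;y)=(g;r_\tau y)$ from the identity to $\tilde\sigma\pi$. For forms on $N^p$,
\[ \pi^*\tilde\sigma^*-\id=dQ+Qd,\qquad Q\omega=\int_0^1\iota_{\partial_\tau}\tilde r^*\omega\,d\tau . \]
Since $\pi\tilde r_\tau=\pi$, the differential of $\tilde r$ sends both $\partial_\tau$ and $\F$ into $\F$. So $Q$ preserves the forms that vanish on $\F$, and it descends to $\Omega^*(\F)$. As $\tilde\sigma$ sends $\CC^{(p)}$ into $\F$ and $\tilde\sigma^*\pi^*=\id$, the map $\tilde\sigma^*$ is a homotopy inverse of $\pi^*$.
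\end{proof}

\subsection{The van Est isomorphism}

Taking $K$ trivial in Proposition \ref{prp:model} and Lemma \ref{lem:rows}, we see that $VE_S$ is defined and takes values in $H^*(\fa_x(A))$. This is the map called $VE_x$ in \cite{AC}.

\begin{thm}[Accornero--Crainic]\label{thm:main}
Let $(\Sigma,\CC)$ be a transitive flat Cartan groupoid, finite dimensional or pro-finite. Let $K\subset\Sigma_x$ be a compact subgroup such that $\Sigma_x/K$ is contractible. Then $VE_x$ is the composition of an isomorphism
\[ H^*_{\Haef}(\Sigma,\CC)\xrightarrow{\ \sim\ }H^*(\fa_x(A),K) \]
with the natural map $H^*(\fa_x(A),K)\to H^*(\fa_x(A))$.
\end{thm}

\begin{proof}
By Proposition \ref{prp:model} and Lemmas \ref{lem:rows} and \ref{lem:columns}, $VE_{S/K}=j^{-1}i$ is an isomorphism. The inclusions $C^*(\fa,K;-)\subset C^*(\fa;-)$ map the diagram \eqref{eq:two} for $K$ to the same diagram for the trivial group. This gives the factorization.
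\end{proof}

\begin{exm}
When $X$ is a point, $S=G$ and we recover van Est's theorem. When $\Sigma$ consists of the infinite jets of local diffeomorphisms of $\R^q$, $S$ is the infinite frame bundle and $\fa_x(A)$ is the Lie algebra $\fa_q$. The quotient of the group of $k$-jets by $O_q$ is a Euclidean space for each $k\geq1$, so we recover Haefliger's theorem.
\end{exm}

\section{Complement: the non-transitive case}\label{sec:general}

We now drop transitivity and prove \cite[Propositions 6.2 and 6.5]{AC}. Here we keep the scheme of \cite{AC,Cr} and supply direct arguments for its steps. A manifold is {\bf cohomologically $l$-connected} if $H^0=\R$ and $H^k=0$ for $1\le k\le l$.

\subsection{Proper actions}

The fibers of $\mu$ may now vary, so Lemma \ref{lem:contraction} is not available. Its place is taken by the following fact, which goes back to Buchdahl \cite{Bu}.

\begin{lem}\label{lem:poincare}
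Let $\pi:N\to M$ be a surjective submersion of finite dimensional manifolds with cohomologically $l$-connected fibers. Put $\Omega^*_\pi=\Omega^*(\ker d\pi)$. Then
\[ 0\to C^\infty(M)\to\Omega^0_\pi\to\dots\to\Omega^{l+1}_\pi \]
is exact.
\end{lem}

\begin{proof}
Regard $C^\infty(M)$ as the forms of degree $-1$. We first claim that, for $0\le k\le l$ and $L\subset N$ compact, there is a compact $L'\supset L$ such that any closed $k$-form defined near $L'$ agrees near $L$ with a global exact form.

Let $F=\pi^{-1}(m)$. Choose a relatively compact open $V\subset F$ that contains $L\cap F$ and is a finite union of geodesically convex balls. Its reduced real homology in degree $k$ is finite dimensional and dies in $F$, hence in a larger set $V'$ of the same kind. So $\widetilde H^k(V')\to\widetilde H^k(V)$ is zero. Flowing along lifts of coordinate vector fields gives, over a small neighborhood $U$ of $m$, a relatively compact product chart $U\times V'\subset N$ with $L\cap\pi^{-1}(U)\subset U\times V$. By the Poincar\'e lemma with parameters and Mayer--Vietoris induction, the fiberwise cohomology of $U\times V$ is $C^\infty(U)\otimes H^*(V)$. The same holds for $V'$, compatibly with restriction. Thus closed $k$-forms on $U\times V'$ have primitives on $U\times V$. Finitely many such $U$ cover $\pi(L)$; let $L'$ be the closure of the union of their charts. Glue the primitives with a partition of unity on $M$ and, if $k>0$, cut the result off away from $L$. This proves the claim.

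Exactness at $\Omega^0_\pi$ holds because the fibers are connected. Let $\omega$ be closed of degree $1\le k\le l$. Exhaust $N$ by compact sets with $L_n'\subset\operatorname{int}L_{n+1}$, where $L_n'$ is given by the claim in degree $k-1$. The claim in degree $k$ gives global forms $\beta_n$ with $d\beta_n=\omega$ near $L_{n+1}$. Then $\beta_{n+1}-\beta_n=d\gamma_n$ near $L_n$, for some global $\gamma_n$. The forms $\beta_n-d(\gamma_1+\dots+\gamma_{n-1})$ stabilize near each compact set, and their limit is a primitive of $\omega$.
\end{proof}

\begin{prp}\label{prp:proper}
If $\Sigma$ acts properly on $P$, then $VE_P$ is defined. If moreover $\mu$ is a submersion with cohomologically $l$-connected fibers, then $VE_P$ is bijective in degrees $\le l$ and injective in degree $l+1$.
\end{prp}

\begin{proof}
Projection to $P$ identifies $(d\pi)^{-1}\CC^{(p)}$ with the pull-back of $TP$. So $B^{*,q}(P)$ is the complex of cochains on $\Sigma\ltimes P$ with values in $\Lambda^qT^*P$. A proper Lie groupoid carries a smooth left invariant family $\nu^y$ of probability densities on its $t$-fibers, on whose support $t$ is proper (a Haar system times a cut-off function; see \cite{Tu,Cr}). For cochains with values in any representation, the operator
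\[ hc(\gamma_1,\dots,\gamma_{p-1})=\int\gamma\cdot c(\gamma^{-1},\gamma_1,\dots,\gamma_{p-1})\,d\nu^{t(\gamma_1)}(\gamma) \]
satisfies $\delta h+h\delta=\id$ in positive degrees. Hence $j$ is a quasi-isomorphism.

For the second statement, it suffices to show that the cokernel of the injection $\pi^*$ is acyclic in degrees $q\le l$, for each fixed $p$. Filter $C^{p,*}_{\Haef}$ and $B^{p,*}(P)$ by the powers of the differential ideal generated by $\Omega^1(X)$. The filtration is finite because $\dim X<\infty$. On the $n$-th graded piece, $\pi^*$ is the augmentation $C^\infty(\Sigma^{(p)})\to\Omega^*_\pi$, tensored with $t^*\Lambda^nT^*X$ and shifted up by $n$. This bundle is a summand of a trivial one, and the fibers of $\pi$ are those of $\mu$. By Lemma \ref{lem:poincare}, every graded piece of the cokernel is acyclic in degrees $\le l$, hence so is the cokernel.
\end{proof}

\subsection{Infinitesimal Haefliger cohomology}

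Put $\nabla'_\alpha Y=[\rho\alpha,Y]+\rho\nabla_Y\alpha$. The {\bf infinitesimal Haefliger complex} is $\Gamma(\Lambda^pA^*\otimes\Lambda^qT^*X)$, with the differential of $A$ twisted by $\nabla'$ and the differential of $TX$ twisted by $\nabla$. Up to the usual signs, these are the two components of the Koszul formula on $A\oplus TX$, for the anchor $\rho\alpha+Y$ and the bracket that extends those of $A$ and $TX$ by
\[ [Y,\alpha]=\nabla_Y\alpha-\nabla'_\alpha Y . \]

\begin{cor}
This complex is isomorphic to $\Omega^*(\Sigma)^\Sigma$. If the $s$-fibers of $\Sigma$ are cohomologically $l$-connected, then $VE_\Sigma:H^*_{\Haef}(\Sigma,\CC)\to H^*_{\Haef}(A,\nabla)$ is bijective in degrees $\le l$ and injective in degree $l+1$.
\end{cor}

\begin{proof}
The map $\Psi(\alpha+Y)=\hor Y-\alpha^L$ is a $C^\infty(X)$-linear bijection from the sections of $A\oplus TX$ to the invariant vector fields, and $ds\circ\Psi$ is the anchor. It preserves the bracket of $TX$ because $\CC$ is involutive. It preserves the bracket of $A$ because $-\alpha^L$ is the image of $\alpha^R$ under inversion.

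The field $\hor Y$ is tangent to $X$, and $\hat\alpha-\alpha^R$ vanishes along $X$. So $[\hor Y,\hat\alpha]$ equals $\nabla_Y\alpha$ along $X$, and it equals $\widehat{\nabla_Y\alpha}$ everywhere by Lemma \ref{lem:bracket}. Using \eqref{eq:hat} twice,
\[ [\hor Y,-\alpha^L]=\hor[Y,\rho\alpha]-\widehat{\nabla_Y\alpha}=\Psi(\nabla_Y\alpha-\nabla'_\alpha Y). \]
Hence evaluation on invariant fields is an isomorphism of complexes. Now apply Proposition \ref{prp:proper} to the left action on $P=\Sigma$, which is proper and has $\mu=t$.
\end{proof}

\appendix
\section{Pro-finite manifolds}

\subsection{Conventions}

As in \cite{AC}, a pro-finite manifold is the limit $N=\varprojlim N_k$ of a tower of surjective submersions between finite dimensional manifolds, and $TN=\varprojlim TN_k$. Smooth functions and forms are those pulled back from some $N_k$. A map is smooth if each of its components factors smoothly through a finite level. Vector fields act as derivations, and the usual calculus of forms holds.

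A pro-finite groupoid is the limit of a tower of Lie groupoids $\Sigma_k\tto X$, and $\hor$ is required to be smooth. Actions are defined level by level. Properness, and the hypotheses on $\mu$ in Section \ref{sec:general}, are imposed at each level. We write $H_k$ for the image of $H$ in $G_k$, so that $S^{p+1}/H=\varprojlim S_k^{p+1}/H_k$. A cochain on $\fa$ is continuous if it factors through some $\fa_k=T_{1_x}S_k$.

We call $G/K$ contractible if its identity is smoothly homotopic to a constant map. In finite dimensions this is the usual notion. It also holds under the levelwise convention of \cite{AC}, in which every $F_k=G_k/K_k$ is contractible. Indeed, the fiber bundle $F_{k+1}\to F_k$ is then trivial, and its fiber is contractible, being a retract of $F_{k+1}$. So $G/K$ is a product of contractible manifolds, and we can contract each factor.

\subsection{Verifications}

\begin{enumerate}
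\item \emph{Smoothness.} For each $k$ there is an $m$ such that the $k$-th component of $\hor_g$ depends only on $g_m$. Thus the $k$-th component of $g\cdot v$ is a smooth function of $g_m$ and $v_k$, linear in $v_k$. It follows that $\hat\alpha$ and $\theta$ are smooth, and that in Proposition \ref{prp:model} smooth forms correspond to continuous cochains. An $H$-basic form descends at the level where it is defined.

\item \emph{Involutivity in Lemma \ref{lem:bracket}.} The distribution $\CC$ is the common kernel of the forms $\lambda=df-df\circ\hor\circ\,ds$, and each $d\lambda$ vanishes on $\CC$. If $V,V'$ are tangent to $(d\phi)^{-1}\CC$, then $\phi^*\lambda([V,V'])=-\phi^*d\lambda(V,V')=0$.

\item \emph{Lifting.} The maps $A_{k+1}\to A_k$ are surjections of vector bundles, so every vector of $A$ extends to a section. The maps $S_{k+1}\to S_k$ are principal bundles, so a section of $S_0$ over an open set with contractible components lifts through the tower. The maps $H_{k+1}\to H_k$ are onto, so points and tangent vectors of $S^{p+1}/H$ lift to $S^{p+1}$.

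\item \emph{The homotopies.} The integrals in Lemmas \ref{lem:rows} and \ref{lem:columns} are computed at the finite level where the integrand is defined. The map $r_\tau$ is smooth because it is a finite composition of smooth maps.

\item \emph{Proposition \ref{prp:proper}.} As in (1), the pull-back of $TP_k$ to $P_m$ is a representation of $\Sigma_m\ltimes P_m$ for $m$ large. So $B^{*,q}(P)$ is a direct limit of cochain complexes of finite dimensional proper groupoids. Likewise, the graded pieces in the second half of the proof are direct limits of those of the submersions $N_k^p\to\Sigma_k^{(p)}$. Direct limits preserve exactness, so both halves follow from the finite dimensional arguments.
\end{enumerate}

\end{document}
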